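\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sh}{sh}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\iten}{\widehat{\otimes}_\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-expansive homeomorphisms of unit balls need not be isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It was recently shown that a non-expansive bijection of the unit ball of a Banach space need not be an isometry, by means of a map whose inverse is nowhere continuous. We prove that a continuous inverse does not restore rigidity:
\begin{itemize}
\item There are spaces $X$, arbitrarily close to $c_0$, and non-expansive homeomorphisms from $B_X$ onto $B_{c_0}$ which are not isometries.
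\item There are norms on $c_0$, arbitrarily close to the usual one, whose unit ball has a non-expansive homeomorphism onto itself which is not an isometry.
\item Such self-maps also exist, after renorming, in every separable space containing $c_0$, and they exist in some spaces with the Daugavet property.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

A metric space is \textit{plastic} if every non-expansive bijection from the space onto itself is an isometry. Compact metric spaces are plastic, whereas a bounded closed convex subset of a Hilbert space need not be. Cascales, Kadets, Orihuela and Wingler \cite{ckow} asked whether the unit ball of every Banach space is plastic, and Zavarzina \cite[Problem 1.2]{zav} asked the corresponding question for maps between the balls of two different spaces.

The following rigidity results are known:
\begin{itemize}
\item The unit ball is plastic in strictly convex spaces \cite{ckow}, in their $\ell_1$-sums \cite{kz}, in $c$ \cite{leo}, in $\ell_\infty$ \cite{hl} and in $c_0$ \cite{tang}.
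\item Every non-expansive \emph{homeomorphism} of the unit ball is an isometry in $c_0$ \cite{leo}, and in $C(K)$ when $K$ is zero-dimensional and has a dense set of isolated points \cite{fak}.
\item A non-expansive map between two unit balls which sends the sphere onto the sphere is a linear isometry \cite{kurik}.
\end{itemize}

The general question has just been answered in the negative by Colbrook and Sadeghi \cite{cs}. They construct a non-expansive bijection from $B_{\ell_1}$ onto $B_{c_0}$, and deduce that there is a separable space whose ball is not plastic. Their map is made surjective by covering successive Borel subsets of the target, and the preimage of every non-empty open set contains infinitely many points at mutual distance two. Its inverse is therefore nowhere continuous. This leaves the problem suggested by the second and third items above:
\begin{quote}
\textit{Is every non-expansive homeomorphism of the unit ball of a Banach space an isometry?}
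\end{quote}
As far as we know, it was open even for maps between two different spaces.

A counterexample $F:B_X\to B_Y$ faces two difficulties. First, $F(0)=0$ and $F^{-1}(S_Y)\subseteq S_X$ \cite[Theorem 2.3]{zav}, so every point of $S_Y$ has to be reached with nothing to spare in the Lipschitz constant. Second, by \cite{kurik}, part of $S_X$ has to be sent into the interior of $B_Y$, and this must be done without leaving holes or tearing the ball.

For the first difficulty we use a device resembling one in Rueda Zoca's results on tensor products \cite{rz}. There the \textit{weak operator Daugavet property} (WODP) of \cite{mr} is used to modify an operator, at no cost in norm, so that it almost keeps its values at finitely many given vectors and takes a prescribed value at a new one. The modification is then repeated, one vector at a time \cite[Lemma 2.2 and Theorems 3.1 and 3.5]{rz}. We use no theorem from \cite{rz}. Instead, we build a space in which non-expansive functions admit a modification of the same kind, given by an explicit formula, and we apply it once in each coordinate of $c_0$. For the second difficulty we use a shooting argument, which hides a parameter from a closed interval inside a null sequence.

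In Section~\ref{sec:onto} we obtain a non-expansive homeomorphism from $B_X$ onto $B_{c_0}$ which is not an isometry, where $X$ is as close to $c_0$ as we wish (Theorem~\ref{theo:onto}). In Section~\ref{sec:self} we pass to self-maps and answer the problem in the negative (Theorem~\ref{theo:self}). This improves the counterexample of \cite{cs}. It also shows that the theorems of \cite{leo,tang} on $c_0$ fail under arbitrarily small changes of the norm. Finally, the continuity of the inverse lets us transfer the example to spaces of vector-valued continuous functions (Corollary~\ref{coro:ck}).

\section{Notation and preliminary results}

All Banach spaces are real. The closed unit ball and the unit sphere of $X$ are $B_X$ and $S_X$, and $d(X,Y)$ is the Banach--Mazur distance. We write $v_+=\max\{v,0\}$, and a maximum over the empty set is $0$. We fix
\[
0<\lambda\leq\tfrac14,\qquad \eta=\lambda^2/1000,\qquad \delta=\eta^2 .
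\]

The middle one of three real numbers is denoted by $\med(a_1,a_2,a_3)$. This function is non-decreasing in each variable and commutes with adding a common constant. Hence
\begin{equation}\label{eq:med}
\min_i(a_i'-a_i)\leq \med(a_1',a_2',a_3')-\med(a_1,a_2,a_3)\leq \max_i(a_i'-a_i).
\end{equation}

\subsection{The space $X$ and the weak operator Daugavet property}

Let $\mathcal F$ be the family of non-empty finite subsets of $\mathbb N=\{1,2,\ldots\}$, and let $\mathcal A$ consist of those with at least two elements. For $A\in\mathcal A$ put $A^-=A\setminus\{\max A\}$. The finitely many sets with maximum $k$ form the \textit{$k$-th block} of $\mathcal F$.

Define a norm-one operator $S$ on $\ell_\infty(\mathcal F)$ by $Sx(\{k\})=0$ for $k\in\mathbb N$ and $Sx(A)=x(A^-)$ for $A\in\mathcal A$. Set
\[
X=\{x\in\ell_\infty(\mathcal F): x-\lambda Sx\in c_0(\mathcal F)\}.
\]
Thus new coordinates are asymptotically prescribed by old ones, as in the spaces of Bourgain and Delbaen \cite{bd}. For $x\in X$ write
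\[
t_k(x)=x(\{k\}),\qquad \nu_k(x)=\max\{|x(A)|:A\in\mathcal A,\ \max A=k\},
\]
and $p_k(x)=\lambda\nu_k(x)$. We endow $X$ with the norm
\[
\|x\|=\sup_k\max\{\nu_k(x),\ |t_k(x)|+p_k(x)\}.
\]
We have $\|x\|_\infty\leq\|x\|\leq(1+\lambda)\|x\|_\infty$, and $I-\lambda S$ is an isomorphism from $X$ onto $c_0(\mathcal F)$. Therefore
\begin{equation}\label{eq:bm}
d(X,c_0)\leq (1+\lambda)^2/(1-\lambda).
\end{equation}
Since $p_k$ is a seminorm,
\begin{equation}\label{eq:window}
|t_k(x)-t_k(x')|+|p_k(x)-p_k(x')|\leq\|x-x'\|\qquad(x,x'\in X).
\end{equation}
We call $[t_k(x)-p_k(x),\,t_k(x)+p_k(x)]$ the \textit{$k$-th window} at $x$.

Recall from \cite[Definition 5.2]{mr} that a space $E$ has the WODP if, for all $x_1,\ldots,x_n\in S_E$, $x'\in B_E$, $\varepsilon>0$ and every slice of $B_E$, there are a point $x$ in the slice and an operator $T$ on $E$ with $\|T\|\leq1+\varepsilon$, $\|Tx_i-x_i\|<\varepsilon$ for all $i$, and $\|Tx-x'\|<\varepsilon$. The windows provide a non-linear substitute for this property.

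\begin{remark}\label{rem:wodp}
Let $g:B_X\to\mathbb R$ be non-expansive and let $x_1,\ldots,x_n\in B_X$ satisfy $|g(x_i)|<\lambda^2\|x_i\|_\infty$. Let $U\subseteq B_X$ be non-empty and relatively weakly open, and let $\tau\in[-1,1]$. Then, for all large $k$, the function
\[
\med(t_k-p_k,\ g,\ t_k+p_k)
\]
is non-expansive, agrees with $g$ at $x_1,\ldots,x_n$, and takes the value $\tau$ somewhere in $U$.

The first claim follows from \eqref{eq:med} and \eqref{eq:window}. The second holds because $t_k(x)\to0$ and $p_k(x)\to\lambda^2\|x\|_\infty$ for every $x\in X$. For the third, take $x\in U$. Let $z_k$ agree with $x$ before the $k$-th block, have $t_k(z_k)=\tau$ and $\nu_k(z_k)=0$, and satisfy $z_k=\lambda Sz_k$ on all later blocks. Then $z_k\in B_X$, $z_k\to x$ weakly, and the $k$-th window at $z_k$ is $\{\tau\}$.
\end{remark}

Every coordinate of our homeomorphism will have this form.

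\subsection{Coordinates on the unit ball}

For $|e|\leq1$ put
\[
b(e)=\min\Big\{1,\frac{1-|e|}{2\lambda}\Big\}.
\]
This function is $\frac1{2\lambda}$-Lipschitz and equals $1$ on $[-\frac12,\frac12]$. Consider the closed set
\[
\mathcal B=\{(e,c)\in B_{c_0}\times c_0(\mathcal A): |c_A|\leq b(e_{\max A})\text{ for all }A\in\mathcal A\}.
\]
To $x\in B_X$ we associate $\Theta(x)=(e,c)$ as follows. With $t_k=t_k(x)$ and $p_k=p_k(x)$, let
\begin{equation}\label{eq:e}
e_k=\med(t_k-p_k,\ t_k/10,\ t_k+p_k).
\end{equation}
For $A\in\mathcal A$ with $\max A=k$, let $c_A$ be the solution of
\begin{equation}\label{eq:c}
x(A)=c_A+\lambda x(A^-)\big(b(e_k)-|c_A|\big).
\end{equation}

\begin{lemma}\label{lemma:coord}
The map $\Theta$ is a well-defined homeomorphism from $B_X$ onto $\mathcal B$. If $\Theta(x)=(e,c)$ and $\Theta(x')=(e',c')$, then:
\begin{enumerate}
\item $|e_k|\leq|t_k|\leq10|e_k|$, and $e_k=t_k/10$ whenever $|t_k|\leq p_k$;
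\item $|c_A|\leq2\max\{|x(A)|,|x(A^-)|\}$;
\item $\frac34|c_A|\leq|x(A)-\lambda x(A^-)|\leq\frac54|c_A|$ whenever $|e_{\max A}|\leq\frac12$;
\item $\|e-e'\|\leq\|x-x'\|$ and $\|c-c'\|\leq3\|x-x'\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $p_k$, formula \eqref{eq:e} defines an odd increasing bijection of $\mathbb R$, with $|e_k|=\max\{|t_k|-p_k,|t_k|/10\}$. Its inverse is
\begin{equation}\label{eq:t}
t_k=\med(e_k-p_k,\ 10e_k,\ e_k+p_k).
\end{equation}
This gives (1), so $e\in B_{c_0}$. Moreover,
\[
|e_k|+2p_k=\max\{|t_k|+p_k,\ |t_k|/10+2p_k\}\leq1,
\]
so $\nu_k(x)\leq b(e_k)$.

For $|\xi|\leq\lambda$ and $0\leq b\leq1$, the map $c\mapsto c+\xi(b-|c|)$ is piecewise linear, has slopes in $[\frac34,\frac54]$ and fixes $\pm b$. Hence $c_A$ is well defined and $|c_A|\leq b(e_k)$. Assertions (2) and (3) follow directly from \eqref{eq:c}. Since $e_k\to0$ and the blocks are finite, (3) shows that $c\in c_0(\mathcal A)$. So $\Theta(x)\in\mathcal B$.

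The first estimate in (4) follows from \eqref{eq:med} and \eqref{eq:window}. Subtracting two instances of \eqref{eq:c} gives
\begin{equation}\label{eq:diff}
x(A)-x'(A)=(c_A-c_A')-\lambda x(A^-)(|c_A|-|c_A'|)+\rho,
\end{equation}
where $|\rho|\leq\frac12|e_k-e_k'|+\lambda\|x-x'\|_\infty$. Thus $\frac34|c_A-c_A'|\leq\frac74\|x-x'\|$, which proves (4).

Conversely, let $(e,c)\in\mathcal B$. Formulae \eqref{eq:c} and \eqref{eq:t} determine a unique $x$, one block after another. Inductively, all its coordinates have modulus at most $1$, we have $\nu_k(x)\leq b(e_k)$, and $|t_k|+p_k\leq|e_k|+2p_k\leq1$. The computations giving (1) and (3) show that $x\in X$. Hence $x\in B_X$ and $\Theta(x)=(e,c)$.

Finally, put $h=\max\{\|e-e'\|,\|c-c'\|\}$. From \eqref{eq:t} and \eqref{eq:diff} we get $\|x-x'\|_\infty\leq10h+\frac14\|x-x'\|_\infty$. So $\Theta^{-1}$ is Lipschitz.
\end{proof}

\subsection{Absorbing a parameter}

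Our task is now to get rid of the parameters $c_A$. Hiding an interval in a sequence space is a classical theme of infinite-dimensional topology (see \cite{bp}), but we need a version with metric control. The model is the isomorphism
\[
(c,e_1,e_2,\ldots)\longmapsto(e_1-c,\ e_2-2e_1,\ e_3-2e_2,\ldots)
\]
from $\mathbb R\times c_0$ onto $c_0$. For a given image, exactly one value of $c$ prevents the recursion for $e_m$ from blowing up. We adapt this model so that $c$ may be confined to a closed interval, and so that the terms being subtracted may be switched off at some places.

For $D\geq0$ put
\[
\sh(v,D)=\med(v-D,0,v+D),\qquad J(a,D)=\frac{5aD}{D+|a|},
\]
with $J(0,0)=0$. So $\sh(v,D)$ has the sign of $v$ and modulus $(|v|-D)_+$. The function $J$ is $5$-Lipschitz in each variable and satisfies $|J(a,D)|\leq5\min\{|a|,D\}$. It is odd in $a$, and strictly increasing in $a$ when $D>0$. Also, $J(a,D)\geq a$ if $0<a\leq4D$.

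For $|c|\leq b\leq1$ and $Y\geq0$ let
\[
R=\min\{b,\sqrt{c^2+Y^2}\},\qquad L(c)=\delta(c-R),\qquad U(c)=\delta(c+R).
\]
Then $L\leq0\leq U$ and $U(-b)=L(b)=0$. Both $L$ and $U$ are strictly increasing in $c$ when $Y>0$. For $v\in\mathbb R$ and $D',D\geq0$ define
\[
T(c,b,Y;v,D',D)=\sh\Big(\med\big(L(c),\ 2v+J(\delta c,D'),\ U(c)\big),\ D\Big).
\]
This function is non-decreasing in $c$ and in $v$, and it satisfies
\begin{align}
|T|&\leq\big(\delta(2|c|+Y)-D\big)_+,\label{eq:T1}\\
|T|&\leq2|v|+5\min\{\delta|c|,D'\}.\label{eq:T2}
\end{align}
Writing $\Delta$ for the modulus of the change in a quantity, \eqref{eq:med} also gives
\begin{equation}\label{eq:T3}
\Delta T\leq2\Delta v+5\delta\,\Delta c+\delta\,\Delta b+\delta\,\Delta Y+5\Delta D'+\Delta D .
\end{equation}

\begin{lemma}\label{lemma:shoot}
Let $b\in[0,1]$ and $Y\geq0$. Let $(y_m)_{m\geq1}$ and $(D_m)_{m\geq1}$ be null sequences with $D_m\geq0$. Put $y_0=s_0=0$ and $D_0=1$, and for $c\in[-b,b]$ define
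\[
s_m(c)=T\big(c,b,Y;\ y_{m-1}+s_{m-1}(c),\ D_{m-1},\ D_m\big)\qquad(m\geq1).
\]
\begin{enumerate}
\item If $s_m(c)\to0$, then $\delta|c|\leq8\sup_m|y_m|$.
\item If $Y>0$ and $D_m=0$ for all large $m$, then there is exactly one $c\in[-b,b]$ with $s_m(c)\to0$. For this $c$ we have $|s_m(c)|\leq2\sup_{j\geq m}|y_j|$ whenever $D_j=0$ for all $j\geq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu_m=\sup_{j\geq m}|y_j|$.

(1) Changing the signs of $c$ and of all the $y_m$ changes the sign of every $s_m$. So assume that $a=\delta c>8\mu_1$. We claim that $s_m\geq0$ for all $m$, and that $s_m\geq a/2$ whenever $D_m\leq a/4$. This is true for $m=0$, because $D_0>a/4$.

Suppose that it is true for $m-1$. If $D_{m-1}>a/4$, then $J(a,D_{m-1})\geq a$. Otherwise $2s_{m-1}\geq a$. In both cases
\[
2(y_{m-1}+s_{m-1})+J(a,D_{m-1})\geq a-2\mu_1\geq3a/4.
\]
As $U(c)\geq2a$, we obtain $s_m\geq(3a/4-D_m)_+$, which proves the claim. Since $D_m\to0$, the sequence $(s_m)$ does not tend to $0$.

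(2) Let $m_0\geq1$ be the least index such that $D_j=0$ for all $j\geq m_0$. For $m\geq m_0$ we have
\begin{equation}\label{eq:free}
s_{m+1}(c)=\med\big(L(c),\ 2y_m+2s_m(c),\ U(c)\big).
\end{equation}
Consider the relatively open subsets of $[-b,b]$
\begin{align*}
P&=\{c: s_m(c)>2\mu_m\text{ for some }m\geq m_0\},\\
N&=\{c: s_m(c)<-2\mu_m\text{ for some }m\geq m_0\}.
\end{align*}
We always have $L(c)\leq s_m(c)\leq U(c)$. If $s_m(c)>2\mu_m$ with $m\geq m_0$, then \eqref{eq:free} gives $s_{m+1}(c)\geq s_m(c)>2\mu_{m+1}$. By induction, $s_m(c)$ has a positive limit for $c\in P$. In the same way it has a negative limit for $c\in N$. So $P$ and $N$ are disjoint.

Since $U(-b)=L(b)=0$, we have $-b\notin P$ and $b\notin N$. By connectedness, some $c$ lies outside $P\cup N$. For this $c$ we have $|s_m(c)|\leq2\mu_m$ for all $m\geq m_0$, and so $s_m(c)\to0$.

For uniqueness, let $c<c'$. By induction, $s_m(c)\leq s_m(c')$ for all $m$. We have $D_{m_0-1}>0$, $D_{m_0}=0$ and $Y>0$. So $s_{m_0}$ is a median of three entries, each of which increases strictly when we pass from $c$ to $c'$. Hence
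\[
h=\min\{s_{m_0}(c')-s_{m_0}(c),\ L(c')-L(c),\ U(c')-U(c)\}>0.
\]
By \eqref{eq:med} and \eqref{eq:free}, $s_m(c')-s_m(c)\geq h$ for all $m\geq m_0$. The two sequences cannot both tend to $0$.
\end{proof}

\section{Maps onto the unit ball of $c_0$}\label{sec:onto}

Let $Q:X\to c_0$ be the operator $Qx=(t_k(x))_k$. Its kernel is infinite-dimensional, since it consists of those $x$ for which $x-\lambda Sx$ vanishes on the singletons. We show that, on the unit ball, $Q$ is nevertheless close to a non-expansive homeomorphism.

\begin{theorem}\label{theo:onto}
There is a non-expansive homeomorphism $F$ from $B_X$ onto $B_{c_0}$ such that
\[
\|F(x)-Qx\|\leq\lambda\|x\|\qquad(x\in B_X).
\]
In particular, $F$ is not an isometry.
\end{theorem}

\begin{proof}
Choose pairwise disjoint infinite sets $C_A\subseteq\mathbb N$, for $A\in\mathcal A$, with $\min C_A>\max A$. We call them \textit{chains}. The parameter $c_A$ will be absorbed along $C_A$. When $A$ is understood we write $C_A=\{n_1<n_2<\cdots\}$.

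\medskip
\noindent\textit{Step 1. Definition of $F$.}
For $c\in c_0(\mathcal A)$ and $y\in c_0$ put
\[
\gamma_k=\max\{|c_A|:\max A=k\},\qquad Y_k=\max_{j<k}|y_j|,
\]
\begin{equation}\label{eq:beta}
\beta_k=\eta\big(\gamma_k+|y_k|+(1-\eta)\|y\|-Y_k\big)_+ .
\end{equation}
Note that $\beta_k\to0$. Along the chain $C_A$ put
\[
D_0=1,\qquad D_1=\beta_{n_1},\qquad D_m=\max\{\beta_{n_{m-1}},\beta_{n_m}\}\quad(m\geq2).
\]
For $(e,c)\in\mathcal B$ and $y\in c_0$ define a sequence $s=s(e,c,y)$ by
\begin{equation}\label{eq:signal}
s_{n_m}=T\big(c_A,\ b(e_{\max A}),\ \|y\|;\ e_{n_{m-1}},\ D_{m-1},\ D_m\big),
\end{equation}
where $e_{n_0}$ means $0$. We set $s_k=0$ if $k$ belongs to no chain.

By \eqref{eq:T2}, $s$ tends to $0$ along each chain, and
\[
\sup_{k\in C_A}|s_k|\leq2\sup_{k\in C_A}|e_k|+5\delta|c_A|.
\]
The right-hand side belongs to $c_0(\mathcal A)$, so $s\in c_0$. Each $\beta_k$ is a $3\eta$-Lipschitz function of $y$. By \eqref{eq:T3}, $s$ is a $(\delta+18\eta)$-Lipschitz function of $y$. So, for $x\in B_X$ and $(e,c)=\Theta(x)$, the contraction principle gives a unique $y\in c_0$ with
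\begin{equation}\label{eq:fix}
y=e-s(e,c,y).
\end{equation}
We define $F(x)=y$. Clearly $F(0)=0$.

\medskip
\noindent\textit{Step 2. If $\beta_k$ is small, then the $k$-th window is wide.}
Let $x\in B_X$, $(e,c)=\Theta(x)$, $y=F(x)$ and $Y=\|y\|$. Put $\sigma_A=\delta(2|c_A|+Y)$, so that $|s_k|\leq\sigma_A$ on $C_A$. We claim that
\begin{equation}\label{eq:wide}
k\in C_A\ \text{ and }\ \beta_k<\sigma_A\quad\Longrightarrow\quad|t_k|+\sigma_A\leq p_k .
\end{equation}

Let $r=\max\{|x(B)|:B\in\mathcal F,\ \max B<k\}\leq1$. By Lemma~\ref{lemma:coord}(2), $\sigma_B\leq\delta(4r+Y)$ for every $B\in\mathcal A$ with $\max B<k$. This applies to $A$, and to every $B$ whose chain contains some $j<k$. Since $|e_j|\leq r$ for $j<k$, we get
\[
Y_k\leq r+\delta(4r+Y).
\]
The hypothesis $\beta_k<\sigma_A$ gives
\begin{equation}\label{eq:good}
\gamma_k+|y_k|+(1-\eta)Y-Y_k<\eta(4r+Y).
\end{equation}
Combining the last two inequalities, $(1-3\eta)Y<(1+8\eta)r$, and so $Y\leq2r$. Now we use $Y_k\leq Y$ in \eqref{eq:good} and obtain
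\[
\gamma_k+|y_k|\leq8\eta r,\qquad \sigma_A\leq6\delta r\leq\eta r .
\]
Hence $|e_k|\leq9\eta r\leq\frac12$ and $|t_k|+\sigma_A\leq91\eta r$.

Choose $B\in\mathcal F$ with $\max B<k$ and $|x(B)|=r$. By Lemma~\ref{lemma:coord}(3),
\[
\nu_k(x)\geq|x(B\cup\{k\})|\geq\lambda r-\tfrac54\gamma_k\geq\lambda r/2 .
\]
Thus $p_k\geq\lambda^2r/2=500\eta r$, which proves \eqref{eq:wide}.

\medskip
\noindent\textit{Step 3. $F$ is non-expansive.}
Keep the notation of Step 2. Define $\widetilde s$ in the same way as $s$, except that for $m\geq2$ the entry $e_{n_{m-1}}$ in \eqref{eq:signal} is replaced by $t_{n_{m-1}}/10$. We claim that
\begin{equation}\label{eq:form}
y_k=\med\big(t_k-p_k,\ t_k/10-\widetilde s_k,\ t_k+p_k\big)\qquad(k\in\mathbb N).
\end{equation}

If $k$ lies in no chain, or if $k=n_m\in C_A$ and $D_m\geq\sigma_A$, then $s_k=\widetilde s_k=0$; in the second case this follows from \eqref{eq:T1}. Then \eqref{eq:form} is just \eqref{eq:e}.

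Suppose that $k=n_m\in C_A$ and $D_m<\sigma_A$. Then \eqref{eq:wide} applies to $n_m$, and also to $n_{m-1}$ when $m\geq2$. By Lemma~\ref{lemma:coord}(1), $e_j=t_j/10$ at these indices. Hence $s_k=\widetilde s_k$ and $y_k=t_k/10-\widetilde s_k$. This number lies in the $k$-th window, because $|y_k-t_k|\leq|t_k|+\sigma_A\leq p_k$. So \eqref{eq:form} holds.

In particular $|y_k-t_k|\leq p_k\leq\lambda\|x\|$, which is the estimate in the statement. A non-zero $x\in B_X\cap\ker Q$ then satisfies $\|F(x)-F(0)\|<\|x\|$, so $F$ is not an isometry.

Now take $x,x'\in B_X$, with images $y,y'$, and put $h=\max\{\|x-x'\|,\|y-y'\|\}$. When we pass from $(x,y)$ to $(x',y')$, Lemma~\ref{lemma:coord}(4) gives
\[
\Delta c_A\leq3h,\qquad\Delta b(e_k)\leq h/(2\lambda),\qquad\Delta\beta_k\leq6\eta h .
\]
By \eqref{eq:T3},
\[
\Delta\big(t_k/10-\widetilde s_k\big)\leq\Big(\frac1{10}+\frac15+16\delta+\frac{\delta}{2\lambda}+36\eta\Big)h\leq\frac h2 .
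\]
From \eqref{eq:med}, \eqref{eq:window} and \eqref{eq:form} we get $\|y-y'\|\leq\max\{\|x-x'\|,h/2\}$. This forces $\|y-y'\|\leq\|x-x'\|$. As $F(0)=0$, it also follows that $F(B_X)\subseteq B_{c_0}$.

\medskip
\noindent\textit{Step 4. $F$ is a bijection onto $B_{c_0}$.}
Fix $y\in B_{c_0}$ and put $\mu_k=\sup_{j\geq k}|y_j|$.

We begin with an observation. Let $\|c\|\leq1$, and let $s_k$ be any value of $T$ whose first entry is some $c_A$, whose third entry is $\|y\|$, and whose last entry is at least $\beta_k$. If $s_k\neq0$, then \eqref{eq:T1} gives $\beta_k<3\delta$. By \eqref{eq:beta}, $|y_k|\leq4\eta$, and so $|y_k+s_k|\leq\frac12$. Thus, whether or not $s_k$ vanishes,
\begin{equation}\label{eq:sameb}
|y_k+s_k|\leq1\quad\text{and}\quad b(y_k+s_k)=b(y_k).
\end{equation}

Let $c\in c_0(\mathcal A)$ satisfy $|c_A|\leq b(y_{\max A})$ for all $A$. On each chain $C_A$, run the recursion of Lemma~\ref{lemma:shoot} with the parameter $c_A$ and the data
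\begin{equation}\label{eq:data}
b=b(y_{\max A}),\qquad Y=\|y\|,\qquad(y_{n_m})_{m\geq1},\qquad(D_m)_{m\geq1},
\end{equation}
where the $D_m$ are computed from $c$ and $y$. Assign the $m$-th term to the index $n_m$, and assign $0$ to the indices outside the chains. This gives a sequence $s=(s_k)$. We say that $c$ is \textit{admissible} if $s$ tends to $0$ along every chain.

By \eqref{eq:signal}, \eqref{eq:fix} and \eqref{eq:sameb}, the following two statements hold.
\begin{itemize}
\item If $F(x)=y$ and $\Theta(x)=(e,c)$, then $c$ is admissible and $e=y+s$.
\item If $c$ is admissible and $s\in c_0$, then $(y+s,c)\in\mathcal B$ and $F(\Theta^{-1}(y+s,c))=y$.
\end{itemize}
Lemma~\ref{lemma:shoot}(1) shows that every admissible $c$ satisfies
\begin{equation}\label{eq:tailc}
\gamma_k\leq8\mu_k/\delta\qquad(k\in\mathbb N).
\end{equation}
Together with \eqref{eq:T1}, this shows that every preimage of $y$ satisfies
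\begin{equation}\label{eq:zero}
\|c\|\leq8\|y\|/\delta,\qquad\|e\|\leq18\|y\|.
\end{equation}
In particular, $0$ is the only preimage of $0$.

Assume now that $y\neq0$. Choose $k_0$ with
\begin{equation}\label{eq:k0}
(1+8/\delta)\mu_{k_0}\leq\eta\|y\|.
\end{equation}
For $k\geq k_0$ we have $Y_k=\|y\|$. So \eqref{eq:tailc} implies that
\begin{equation}\label{eq:betazero}
\beta_k=0\qquad(k\geq k_0).
\end{equation}

We show that there is exactly one admissible $c$. If $\max A\geq k_0$, then \eqref{eq:betazero} forces $D_m=0$ for all $m\geq1$ on $C_A$. So $c_A$ must be the unique number given by Lemma~\ref{lemma:shoot}(2) for these data. Conversely, the numbers so obtained satisfy \eqref{eq:tailc} for $k\geq k_0$, by Lemma~\ref{lemma:shoot}(1). Hence they tend to $0$, and they do give \eqref{eq:betazero}.

The finitely many remaining parameters are found by downward induction on $k=\max A$. The data \eqref{eq:data} involve only $y$ and the $\beta_j$ with $j>k$. These $\beta_j$ are already determined, and they vanish for $j\geq k_0$. So Lemma~\ref{lemma:shoot}(2) gives exactly one value of $c_A$. This proves that there is exactly one admissible $c$, and hence that $y$ has at most one preimage.

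Choose $k_1\geq k_0$ so large that no $k\geq k_1$ is the immediate successor, within its chain, of an index smaller than $k_0$. If $n_m\geq k_1$, then $D_j=0$ for all $j\geq m$ on that chain. So Lemma~\ref{lemma:shoot}(2) gives
\begin{equation}\label{eq:tails}
|s_k|\leq2\mu_k\qquad(k\geq k_1).
\end{equation}
Thus $s\in c_0$, and $y$ has a preimage.

\medskip
\noindent\textit{Step 5. $F^{-1}$ is continuous.}
Continuity at $0$ follows from \eqref{eq:zero} and Lemma~\ref{lemma:coord}. Let $y^n\to y\neq0$ in $B_{c_0}$, where we may assume that $\|y^n\|\geq\|y\|/2$ for all $n$. Put $x^n=F^{-1}(y^n)$ and $(e^n,c^n)=\Theta(x^n)$.

The numbers $\overline\mu_k=\sup_n\sup_{j\geq k}|y^n_j|$ tend to $0$. So one index $k_0$ satisfies \eqref{eq:k0} for all the $y^n$. The index $k_1$ depends only on $k_0$ and the chains. By \eqref{eq:tailc} and \eqref{eq:tails}, for every $n$,
\[
|c^n_A|\leq8\overline\mu_{\max A}/\delta\quad(A\in\mathcal A),\qquad|e^n_k|\leq3\overline\mu_k\quad(k\geq k_1).
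\]
Hence $\{(e^n,c^n):n\in\mathbb N\}$ is relatively compact in $\mathcal B$. By Lemma~\ref{lemma:coord}, $\{x^n:n\in\mathbb N\}$ is relatively compact in $B_X$. Every cluster point of $(x^n)$ is mapped to $y$, because $F$ is continuous. As $F$ is injective, $x^n\to F^{-1}(y)$.
\end{proof}

\begin{remark}
Zavarzina \cite[Problem 1.3]{zav} asked whether a non-expansive bijection between two unit balls forces the spaces to be isometric. The pair $(\ell_1,c_0)$ of \cite{cs} shows that it does not. By Theorem~\ref{theo:onto}, neither does a non-expansive homeomorphism. Indeed, if $X$ were isometric to $c_0$, then $F$ would contradict the theorem of Leo \cite{leo} quoted in the introduction.
\end{remark}

\begin{remark}
The hypothesis in Kurik's theorem \cite{kurik}, that the sphere is sent onto the sphere, cannot be replaced by the assumption that the map is a homeomorphism between the balls. Our map sends every unit vector of $\ker Q$ into $\lambda B_{c_0}$.
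\end{remark}

\section{Self-maps of the unit ball}\label{sec:self}

We now solve the problem stated in the introduction. We pass from two spaces to one by means of a bilateral shift, as is done in \cite{cs}.

\begin{theorem}\label{theo:self}
For every $\varepsilon>0$ there are a Banach space $Z$ with $d(Z,c_0)<1+\varepsilon$ and a non-expansive homeomorphism $\Phi$ from $B_Z$ onto itself which is not an isometry.
\end{theorem}

\begin{proof}
Choose $\lambda$ with $(1+\lambda)^2/(1-\lambda)<1+\varepsilon$. Put $Z_n=X$ for $n\leq0$ and $Z_n=c_0$ for $n\geq1$, and let $Z$ be the $c_0$-sum of $(Z_n)_{n\in\mathbb Z}$. By \eqref{eq:bm}, $d(Z,c_0)<1+\varepsilon$.

With $F$ as in Theorem~\ref{theo:onto}, define $\Phi:B_Z\to B_Z$ by
\[
\Phi(z)_1=F(z_0),\qquad\Phi(z)_{n+1}=z_n\quad(n\neq0).
\]
This map acts as $F$ on one coordinate and shifts the others isometrically. It is therefore a non-expansive homeomorphism onto $B_Z$. It is not an isometry on the vectors supported at $n=0$.
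\end{proof}

\begin{corollary}\label{coro:renorm}
Let $E$ be a Banach space containing a complemented copy of $c_0$. Then $E$ has an equivalent norm whose unit ball admits a non-expansive homeomorphism onto itself which is not an isometry. This applies to every separable Banach space containing an isomorphic copy of $c_0$.
\end{corollary}

\begin{proof}
The space $E$ is isomorphic to $Z\oplus_\infty E_0$ for some Banach space $E_0$. On the ball of this sum, use the map $(z,w)\mapsto(\Phi(z),w)$. The last assertion follows from Sobczyk's theorem \cite{sob}, by which every copy of $c_0$ in a separable space is complemented.
\end{proof}

A homeomorphism, unlike a bijection with discontinuous inverse, can be applied pointwise to continuous functions and remain a bijection. This gives examples among injective tensor products.

\begin{corollary}\label{coro:ck}
Let $Z$ be as in Theorem~\ref{theo:self} and let $K$ be a non-empty compact Hausdorff space. Then the unit ball of $C(K)\iten Z=C(K,Z)$ admits a non-expansive homeomorphism onto itself which is not an isometry. In particular, there is a separable space with the Daugavet property whose ball admits such a map.
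\end{corollary}

\begin{proof}
The map $f\mapsto\Phi\circ f$ is a non-expansive bijection of the unit ball of $C(K,Z)$, with inverse $g\mapsto\Phi^{-1}\circ g$. Testing on constant functions shows that it is not an isometry.

Fix $g$ in the ball and $\varepsilon>0$. Since $g(K)$ is compact and $\Phi^{-1}$ is continuous, there is $\rho>0$ such that $\|\Phi^{-1}(v)-\Phi^{-1}(w)\|<\varepsilon$ whenever $v\in B_Z$, $w\in g(K)$ and $\|v-w\|<\rho$. So the inverse map is continuous at $g$.

For the last assertion take $K=[0,1]$. The space $C(K,Z)$ has the Daugavet property whenever $K$ has no isolated points (see \cite{werner}).
\end{proof}

\begin{remark}
Step 5 of the proof of Theorem~\ref{theo:onto} rests on compactness and gives no uniform modulus of continuity. We do not know whether a non-expansive bijection between unit balls with a \emph{uniformly} continuous inverse must be an isometry.
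\end{remark}

\begin{thebibliography}{99}

\bibitem{bp} C.~Bessaga and A.~Pe\l czy\'nski, \textit{Selected topics in infinite-dimensional topology}, PWN, Warsaw, 1975.

\bibitem{bd} J.~Bourgain and F.~Delbaen, \textit{A class of special $\mathcal L_\infty$ spaces}, Acta Math. \textbf{145} (1980), 155--176.

\bibitem{ckow} B.~Cascales, V.~Kadets, J.~Orihuela and E.~J.~Wingler, \textit{Plasticity of the unit ball of a strictly convex Banach space}, RACSAM \textbf{110} (2016), 723--727.

\bibitem{cs} M.~J.~Colbrook and S.~Sadeghi, \textit{A separable Banach space with a nonplastic unit ball}, arXiv:2612.12098.

\bibitem{fak} M.~Fakhoury, \textit{Plasticity of the unit ball of some $C(K)$ spaces}, arXiv:2208.07967.

\bibitem{hl} R.~Haller and N.~Leo, \textit{Plasticity of the unit ball of the real Banach space $\ell_\infty$}, arXiv:2607.04892.

\bibitem{kz} V.~Kadets and O.~Zavarzina, \textit{Non-expansive bijections to the unit ball of $\ell_1$-sum of strictly convex Banach spaces}, arXiv:1711.00262.

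\bibitem{kurik} K.~A.~Kurik, \textit{Non-expansive maps between unit balls that send the sphere onto the sphere are linear isometries}, arXiv:2610.28111.

\bibitem{leo} N.~Leo, \textit{Plasticity of the unit ball of $c$ and $c_0$}, arXiv:2106.06276.

\bibitem{mr} M.~Mart\'in and A.~Rueda Zoca, \textit{Daugavet property in projective symmetric tensor products of Banach spaces}, Banach J. Math. Anal. \textbf{16} (2022).

\bibitem{rz} A.~Rueda Zoca, \textit{Weak operator Daugavet property and weakly open sets in tensor product spaces}, arXiv preprint, 2024.

\bibitem{sob} A.~Sobczyk, \textit{Projection of the space $(m)$ on its subspace $(c_0)$}, Bull. Amer. Math. Soc. \textbf{47} (1941), 938--947.

\bibitem{tang} J.~Tang, \textit{Plasticity of the closed unit ball of real $c_0$}, arXiv:2611.38716.

\bibitem{werner} D.~Werner, \textit{Recent progress on the Daugavet property}, Irish Math. Soc. Bull. \textbf{46} (2001), 77--97.

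\bibitem{zav} O.~Zavarzina, \textit{Non-expansive bijections between unit balls of Banach spaces}, Ann. Funct. Anal. \textbf{9} (2018), 271--281; numbering as in arXiv:1704.06961.

\end{thebibliography}

\end{document}
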